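\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\title{Stability and instability of all smooth periodic and solitary wave solutions to the Fornberg-Whitham equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The orbital stability of every smooth periodic or solitary travelling wave of the Fornberg-Whitham equation
\[
u_t-u_{xxt}+u_x+uu_x=uu_{xxx}+3u_xu_{xx}
\]
is decided. The perturbations have the period of the wave, need only be small in $L^2$, and may develop shocks. There is an explicit number $T_*\approx15.7$ such that all waves of period $T\le T_*$ are stable. For each larger period, and for the solitary waves, there is exactly one critical speed. Slower waves are stable, while the critical wave and all faster waves are nonlinearly unstable.
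\end{abstract}

\section{Introduction}

Several models of nonlinear dispersive waves belong to the family
\begin{equation}
u_t-u_{xxt}+(a_1u+a_2u^2+a_3u^3)_x=a_4u_xu_{xx}+a_5uu_{xxx},
\end{equation}
whose integrable members were determined by Ivanov \cite{Iv}. Three cases are relevant here.

The Camassa-Holm equation
\begin{equation}
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx}
\end{equation}
is integrable. Its smooth solitary waves are orbitally stable \cite{CS}, and a stability criterion for its smooth periodic waves was derived in \cite{GMNP}.

The Degasperis-Procesi equation
\begin{equation}\label{DP}
u_t-u_{xxt}+4uu_x=3u_xu_{xx}+uu_{xxx}
\end{equation}
is also integrable and has stable smooth solitary waves \cite{LLW}. For its periodic waves, Geyer and Pelinovsky \cite{GP} obtained a criterion for spectral stability. They verified it analytically at small amplitude and numerically elsewhere.

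The Fornberg-Whitham equation \cite{FW}
\begin{equation}\label{FW}
u_t-u_{xxt}+u_x+uu_x=uu_{xxx}+3u_xu_{xx}
\end{equation}
is a non-integrable model of wave breaking. In the form
\begin{equation}\label{BP}
u_t+\big(\tfrac12u^2+\K u\big)_x=0,\qquad \K=(1-\partial_x^2)^{-1},
\end{equation}
it is also called the Burgers-Poisson equation. Its solutions continue past breaking as global entropy solutions \cite{FS,GN,HO,MX}.

Zhou and Tian \cite{ZT}, using a method of Vakhnenko and Parkes \cite{VP}, expressed a two-parameter family of periodic and solitary waves of Eq.~\eqref{FW} through elliptic functions. A classification of travelling waves followed in \cite{YTF}. Zhang, Xu and Li \cite{ZXL} proved the stability of a set of solitary waves obtained by minimization. Recently Deng, Lafortune and Liu \cite{DLL} verified the slope condition for smooth solitary waves on an interval of speeds, and deduced orbital stability there in a combination of the $L^2$ and $L^\infty$ norms. For periodic waves, the results known to us concern spectral stability at small amplitude for equations of Whitham type \cite{HJ,SW}.

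In this paper we determine exactly which of the smooth waves of \cite{ZT} are orbitally stable, with no restriction on the amplitude or the period. Up to symmetries, there is one smooth wave of least period $T$ and mean zero for each speed $c$ between
\begin{equation}\label{c01}
c_0(T)=\frac{T^2}{T^2+4\pi^2}\qquad\text{and}\qquad c_1(T)=\frac43\Big(1-\frac4T\tanh\frac T4\Big).
\end{equation}
The solitary waves correspond to $T=\infty$. Let $T_*\approx15.7$ be the positive root of
\begin{equation}\label{Tstar}
3T^2+2T\sinh\frac T2=32\Big(\cosh\frac T2-1\Big).
\end{equation}
Our main result, Theorem \ref{main}, says that for $T\le T_*$ all these waves are stable. For $T_*<T\le\infty$ there is a speed $c_*(T)\in(c_0,c_1)$ such that the wave is stable if and only if $c<c_*(T)$. Stability holds for all time in the class of entropy solutions. To our knowledge, the periodic classification, the instability statements and the stability beyond wave breaking are new. The main step is to prove that, at fixed period, the momentum of the wave has at most one critical point. No computer assistance is used.

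Section 2 studies averages of the solutions to a first-order ordinary differential equation and contains this step. Section 3 applies it to the waves of Eq.~\eqref{FW}. Section 4 proves stability and instability, and Section 5 concludes.

\section{Averages of solutions to a first-order ordinary differential equation}

We consider the equation
\begin{equation}\label{ode}
s_\zeta^2=F(s),\qquad F(s)=s^4-2s^3+\alpha s^2-\beta=s^2\big(\alpha-V(s)\big),
\end{equation}
where $V(s)=2s-s^2+\beta s^{-2}$. At a critical point $\sigma$ of $V$,
\begin{equation}\label{crit}
\beta=\sigma^3(1-\sigma),\qquad V(\sigma)=3\sigma-2\sigma^2,\qquad V''(\sigma)=2(3-4\sigma)/\sigma .
\end{equation}
Thus $V$ has a local minimum exactly when $0<\beta<27/256$. It then has two critical points, a minimum $\sigma_-\in(0,\frac34)$ and a maximum $\sigma_+\in(\frac34,1)$. Throughout this section $(\alpha,\beta)$ lies in
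\[
\D=\{0<\beta<27/256,\ V(\sigma_-)<\alpha<V(\sigma_+)\}.
\]
Then $0<\alpha<9/8$, and $F$ has simple roots $s_1<0<s_2<s_3<s_4$ with $s_3<1$. Eq.~\eqref{ode} has a periodic solution oscillating between $s_2$ and $s_3$. Define
\begin{equation}
I_n=\int_{s_2}^{s_3}\frac{s^n\,ds}{\sqrt{F(s)}},\quad \tau=I_1,\quad J=I_1-I_2>0,\quad j=\frac J\tau,\quad k=\frac J{I_0},\quad h=j-4j^2 .
\end{equation}
Integrating $F'/\sqrt F$ gives $2I_3-3I_2+\alpha I_1=0$. Hence
\begin{equation}\label{q}
q:=2\Big(\frac{I_3}{I_1}-\frac{I_2^2}{I_1^2}\Big)=1-\alpha+j-2j^2 .
\end{equation}
Since $I_{n+1}<s_3I_n$, we also have
\begin{equation}\label{jlow}
1-j<s_3,\qquad (1-j)(3-2s_3)<\alpha .
\end{equation}
Our aim is to show that every critical point of $q$ on a level curve of $\tau$ is a nondegenerate maximum. We begin with the Weierstrass form of the equation. Brackets $\langle\cdot\rangle$ denote the mean over a period.

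\begin{lemma}\label{L1}
For $0<\nu<1$ let $Z$ be a smooth nonconstant periodic solution of
\begin{equation}\label{Z}
3Z'^2=Z^3-3Z+2-4\nu .
\end{equation}
Define functions $d,\Omega,\Gamma$ of $\nu$ by
\[
\langle Z\rangle=1-2d,\qquad \Omega=\frac{d-\nu}{d(1-d)},\qquad \Gamma=\frac{3\nu(1-\nu)}{d(1-d)}\,\Omega'(\nu).
\]
Then $0<d<1$ and
\begin{equation}\label{Om}
\nu<d^6,\qquad 1+d+d^2+d^3+d^4<\Omega<\frac1{1-d}.
\end{equation}
If $d\le 2/5$, then $\Gamma\ge \frac12d(1-d)^{-2}$.
\end{lemma}

\begin{proof}
From $2Z''=Z^2-1$ we get $\langle Z^2\rangle=1$, so $0<d<1$. We also get $2\langle Z'^2\rangle=\langle Z\rangle-\langle Z^3\rangle$. Adding the mean of \eqref{Z} gives $5\langle Z'^2\rangle=4(d-\nu)$. Thus $\nu<d<1$.

Put $\theta=1-2\nu$ and $C=Z^3-3Z+2\theta$. Let $A_n=\oint Z^nC^{-1/2}dZ$ and $B_n=\oint Z^nC^{-3/2}dZ$, on a contour around the two smaller roots of $C$. Then
\[
\partial_\theta A_n=-B_n,\qquad 2nA_{n-1}=3(B_{n+2}-B_n),\qquad A_n=B_{n+3}-3B_{n+1}+2\theta B_n .
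\]
These give $A_0=6(\theta B_0-B_1)$ and $A_1=6(B_0-\theta B_1)$, which is the classical Picard-Fuchs system
\[
6(1-\theta^2)\partial_\theta A_0=\theta A_0-A_1,\qquad 6(1-\theta^2)\partial_\theta A_1=A_0-\theta A_1 .
\]
As $A_1/A_0=1-2d$, it follows that
\begin{equation}\label{ric}
6\nu(1-\nu)\,d'(\nu)=d^2+\nu(1-2d).
\end{equation}
Consequently
\[
\Big(\log\frac{d^6}{\nu}\Big)'=-\frac{(1-d)(d-\nu)}{d\,\nu(1-\nu)}<0 .
\]
Since $d^6/\nu\to1$ as $\nu\to1$, we obtain $\nu<d^6$, and the bounds on $\Omega$ follow. Finally, \eqref{ric} gives
\[
\Gamma=\frac{\big(d^2+\nu(1-2d)\big)^2-6\nu(1-\nu)d(1-d)}{2d^3(1-d)^3}.
\]
For $d\le2/5$ the numerator is at least $d^4-6d^7\ge d^4(1-d)$.
\end{proof}

To connect \eqref{ode} with \eqref{Z}, introduce the polynomials
\[
e=9-8\alpha,\qquad g=\alpha^2-12\beta,\qquad m=3\alpha(1-\alpha)+4\beta,\qquad \gamma=\alpha g-6\beta e,
\]
\[
\Delta=gm-\beta e^2=3\big[\alpha^3(1-\alpha)-\beta(8\alpha^2-36\alpha+27)-16\beta^2\big].
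\]
They satisfy
\begin{equation}\label{ids}
\alpha e=g+3m,\qquad g^3-\gamma^2=36\beta\Delta .
\end{equation}
The Miura transformation $Y=\alpha-6s+6s^2+6s_\zeta$ takes the periodic solution of \eqref{ode} to a periodic solution of
\[
2Y_{\zeta\zeta}=Y^2-g,\qquad 3Y_\zeta^2=Y^3-3gY+2\gamma,
\]
as one checks using $s_{\zeta\zeta}=2s^3-3s^2+\alpha s$. If $s$ is taken even, the odd part of $Y$ is $6s_\zeta$, so $Y$ is not constant. The cubic on the right therefore has three distinct real roots, that is, $g^3>\gamma^2$. We may thus define
\[
N=\sqrt g\in(0,\alpha),\qquad \nu=\tfrac12(1-\gamma/N^3)\in(0,1),
\]
and then $9\beta\Delta=N^6\nu(1-\nu)>0$. Moreover $Y(\zeta)=NZ(\sqrt N\zeta)$ with $Z$ as in Lemma \ref{L1}. Taking means,
\begin{equation}\label{k}
\alpha-6k=N(1-2d).
\end{equation}
It follows that
\[
W:=\alpha k-3k^2-\beta=\frac{g-(\alpha-6k)^2}{12}=\frac{N^2d(1-d)}3>0,
\]
\[
U:=gk-\beta e=\frac{\gamma-g(\alpha-6k)}6=\frac{N^3(d-\nu)}3>0 .
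\]
Stability will be decided by comparing the two quantities
\begin{equation}
\rho=U/W=N\Omega\qquad\text{and}\qquad B=e+3h .
\end{equation}

\begin{lemma}\label{L2}
We have $\partial_\alpha\tau>0$ in $\D$, and $j$ is a regular parameter on each level curve of $\tau$. If a dot denotes $j\,\frac{d}{dj}$ along such a curve, then
\begin{equation}\label{flow}
\dot\alpha=\frac{\rho-e}3,\qquad \dot\beta=k\rho>0,\qquad \dot q=\frac{B-\rho}3,\qquad N\dot\Omega=M\Gamma,
\end{equation}
where $M=\alpha k^2/\beta+2k$.
\end{lemma}

The periodic waves of Eq.~\eqref{DP} lead to the same quartic. In that setting $\partial_\alpha\tau>0$ was proved in \cite{GP} by another method, and the monotonicity of $j$ was observed numerically.

\begin{proof}
Write $I_n=\frac12\oint s^nF^{-1/2}ds$ and $P_n=\frac14\oint s^nF^{-3/2}ds$, on a contour around $[s_2,s_3]$. Then $\partial_\beta I_n=P_n$, $\partial_\alpha I_n=-P_{n+2}$, and
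\[
nI_{n-1}=4P_{n+3}-6P_{n+2}+2\alpha P_{n+1},\qquad
I_n=2P_{n+4}-4P_{n+3}+2\alpha P_{n+2}-2\beta P_n .
\]
The first relation with $n=0$, the two expressions for $I_1$, and the two expressions for $I_2$ give in turn
\[
3P_2=2P_3+\alpha P_1,\qquad P_4=\alpha P_3-2\beta P_1,\qquad I_2=2P_5-2\alpha P_4+4\beta P_2 .
\]
Together with the first relation for $n=1,2$, these yield
\begin{equation}\label{IJ}
I_0=\tfrac23(gP_1-eP_3),\qquad J=\tfrac23(\beta eP_1-mP_3).
\end{equation}
Solving for $P_1$ and $P_3$, we find
\[
(ek-m,\ U)=\frac{2\Delta}{3I_0}(-P_1,-P_3)=\frac{2\Delta}{3I_0}(-\partial_\beta\tau,\ \partial_\alpha\tau).
\]
So $\partial_\alpha\tau>0$, and $\X=(ek-m)\partial_\alpha+U\partial_\beta$ is tangent to the level curves. Next,
\[
\X J=\frac{2\Delta}{3I_0}(P_2P_3-P_1P_4)=\frac{4\Delta}{9I_0}(P_3^2-\alpha P_1P_3+3\beta P_1^2)
=\frac{\alpha I_0J-3J^2-\beta I_0^2}{I_0}=I_0W .
\]
The third equality is checked by inserting \eqref{IJ} and using $\alpha e=g+3m$. Hence $j$ is a regular parameter and the dot equals $(k/W)\X$. This gives $\dot\beta$. The identity $3k(ek-m)=U-eW$ gives $\dot\alpha$, and \eqref{q} gives $\dot q=h-\dot\alpha$.

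Finally,
\[
N^5\partial_\alpha\nu=-27\beta(3\alpha-2\alpha^2-8\beta),\qquad
N^5\partial_\beta\nu=-27(\alpha^3-\alpha^2+4\alpha\beta-6\beta),
\]
so that $N^5\X\nu=9\Delta(\alpha k+2\beta)$. Therefore $\dot\nu=MN\nu(1-\nu)/W$, and $N\dot\Omega=M\Gamma$ follows.
\end{proof}

The next lemma confines the critical points of $q$ to a region where $\nu$ is small.

\begin{lemma}\label{L3}
If $\dot q=0$, then $d<2/5$.
\end{lemma}

\begin{proof}
Let $r=\sqrt e\in(0,3)$, $N_\pm=r(3\pm r)/4$ and $N_*=\min(\alpha,N_+)$. Since $\alpha-N_+=\frac38(3+r)(1-r)$, we have $N_*=N_+$ for $r\le1$ and $N_*=\alpha$ for $r>1$. We first show that
\begin{equation}\label{B}
B\le\tfrac32N_* .
\end{equation}
Note that $h\le1/16$, and that $h$ decreases with $j$ for $j\ge1/8$.

(1) $r\le\frac12$. The positive critical points of $F$ are $(3\pm r)/4$, so $s_3<(3+r)/4$. By \eqref{jlow}, $j>(1-r)/4\ge1/8$. Hence $B<r^2+\frac34r(1-r)=N_+$.

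(2) $\frac12<r\le1$. Here $\frac32N_+-B\ge\frac98r-\frac58r^2-\frac3{16}\ge\frac r2-\frac3{16}>0$.

(3) $r>1$. Write $\alpha=1-p^2$ with $0<p<1$. If $p\le1/6$, then $B\le1+\frac29+\frac3{16}<\frac{35}{24}\le\frac32\alpha$. Suppose $p>1/6$. The equation $F(s_3)=0$ gives $(1-s_3)^2>p^2$, so $s_3<1-p$. By \eqref{jlow}, $j>p(2+p)/(1+2p)>1/8$. Inserting this bound in $h$, we get
\[
B<\alpha\Big(1+\frac{6p(1-4p)}{(1+2p)^2}\Big)\le\frac{11}8\alpha .
\]
This proves \eqref{B}.

Substituting $12\beta=\alpha^2-N^2$ in $\gamma$ gives
\[
2\nu N^3=N^3-\gamma=(\alpha-N)(N_+-N)(N+N_-).
\]
Hence $N<N_*$ and $(N_*-N)^2<2\nu N^2<2d^6N^2$. If $\dot q=0$, then $N\Omega=B$, so \eqref{Om} and \eqref{B} imply
\[
1+d+d^2+d^3+d^4<\tfrac32(1+\sqrt2\,d^3)<\tfrac32+\tfrac{17}8d^3 .
\]
That is, $d+d^2(1-\frac98d+d^2)<\frac12$. The bracket always exceeds $2/3$, so $d<2/5$.
\end{proof}

\begin{lemma}\label{L4}
If $\dot q=0$, then $\ddot q<0$.
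\end{lemma}

\begin{proof}
At such a point $\dot\alpha=h$ and $N\dot N=\alpha h-6k\rho$. Differentiating $3\dot q=e+3h-N\Omega$, we obtain
\begin{equation}\label{qdd}
-3\ddot q=M\Gamma+\Big(5+\frac{\alpha\Omega}N\Big)h+12j^2-6k\Omega^2 .
\end{equation}
Set
\[
\omega=\Omega-1>0,\qquad\lambda=\sqrt{\frac{\alpha+N}2},\qquad \kappa=\frac{\alpha-N}6,\qquad \mu=\frac\kappa\lambda,\qquad \ell=1-\lambda-\mu .
\]
Then $\alpha=N+6\kappa$, $\lambda^2=N+3\kappa$ and $\beta=\lambda^2\kappa$, while $k=\kappa+Nd/3$ by \eqref{k}. Also
\begin{equation}\label{eta}
\eta:=e-\frac{N^2}{\lambda^2}=9\big(1-(\lambda+\mu)^2\big)=\frac{N^3\nu}{3\beta}>0 .
\end{equation}
Thus $\ell>0$ and $F(\lambda)=-2\lambda^3\ell<0$. The two positive critical points of $F$ exceed $s_2$ and have product $\alpha/2<\lambda^2$, so $\lambda>s_2$. Therefore $\lambda>s_3$, and \eqref{jlow} gives $j-\mu>\ell$.

The condition $B=N\Omega$ reads
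\begin{equation}\label{h}
3h=3\mu N/\lambda+N\omega-\eta .
\end{equation}
Since $N/\lambda=\lambda-3\mu=1-\ell-4\mu$, it implies
\[
3(j-\mu)N/\lambda=N\omega-\eta+3j\big(4(j-\mu)-\ell\big)>N\omega-\eta .
\]
So $j>j_1-\lambda\eta/(3N)$, where $j_1=\mu+\lambda\omega/3$. From $j^2\ge j_1^2+2j_1(j-j_1)$ we get
\[
12j^2\ge12\mu^2+8\kappa\omega+\tfrac43(N+3\kappa)\omega^2-\frac{\eta}{3N}(24\kappa+8\lambda^2\omega).
\]
For the other terms of \eqref{qdd} we use, in turn, \eqref{h}, the identity $d\,\Omega=\omega+\nu/d$, and $\alpha\kappa>\beta$:
\begin{align*}
\Big(5+\frac{\alpha\Omega}N\Big)h&=6\kappa-12\mu^2+3\mu^2\omega+\kappa(3\omega+2\omega^2)+N\Big(2\omega+\frac{\omega^2}3\Big)-\frac\eta{3N}(5N+\alpha\Omega),\\
6k\Omega^2&=6\kappa(1+\omega)^2+2N\Big(\omega+\omega^2+\frac{\nu\Omega}d\Big),\\
M&\ge3\kappa+\frac43Nd+\frac{\alpha N^2d^2}{9\beta}.
\end{align*}
We substitute these four relations in \eqref{qdd}. By \eqref{eta} and the bound $5N+24\kappa+\alpha\Omega+8\lambda^2\omega\le\alpha(6+9\omega)$, the result is
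\begin{equation}\label{three}
-3\ddot q\ge\kappa(3\Gamma-\omega)+N\Big(\frac43d\,\Gamma-\frac{\omega^2}3-\frac{2\nu\Omega}d\Big)+\frac{\alpha N^2}{9\beta}\big(d^2\Gamma-\nu(6+9\omega)\big).
\end{equation}
Here $d<2/5$ by Lemma \ref{L3}. So Lemma \ref{L1} gives $\Gamma\ge\frac12d(1-d)^{-2}>0$, $\omega<d/(1-d)$ and $\nu<d^6$. The three brackets in \eqref{three} are then at least
\[
\frac d{2(1-d)},\qquad \frac{d^2(1-6d^3)}{3(1-d)^2},\qquad \frac{d^3(1-12d^3)}{2(1-d)^2},
\]
respectively. All three are positive.
\end{proof}

\section{Momentum of the periodic and solitary wave solutions to Eq.~\eqref{FW}}

Let $u=c-\frac43s(\xi)$, $\xi=x-ct$, be a smooth travelling wave. Two integrations of Eq.~\eqref{FW} give
\begin{equation}\label{tw}
\big(\tfrac12s^2\big)''=\tfrac12s^2-\tfrac34s+\tfrac14\alpha,\qquad (ss')^2=\tfrac14F(s).
\end{equation}
The integration constants of \cite{ZT} are $a=16\alpha/9$ and $b=-256\beta/81$.

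Suppose that $s$ is periodic and nonconstant. If $\beta=0$, then \eqref{tw} gives $s(4s''-s+1)=0$. The second factor is continuous and equals $1$ wherever it is nonzero, so it vanishes identically. This is impossible for bounded nonconstant $s$. Hence $\beta\ne0$, $s$ never vanishes, and $8s''=-V'(s)$. A periodic orbit of this equation surrounds a minimum of $V$. The smooth periodic waves therefore correspond exactly to the points of $\D$. They are the hump-like waves of \cite{ZT}, and their least period is $T=4\tau$.

Eq.~\eqref{FW} is invariant under translations and under $u(x,t)\mapsto u(x-At,t)+A$. We use this to make the profile $\phi=c-\frac43s$ even, with its crest at $0$ and with mean zero. Solitary waves are normalized to vanish at infinity. Write $\T=\R/T\mathbb Z$, with $\T=\R$ if $T=\infty$. The momentum of the wave is $Q=\frac12\int_\T\phi^2d\xi$. In the periodic case the mean of $s^n$ with respect to $\xi$ is $I_{n+1}/I_1$, so
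\begin{equation}\label{cQ}
c=\tfrac43(1-j),\qquad Q=\tfrac49Tq .
\end{equation}

\begin{proposition}\label{P}
Let $0<T\le\infty$, and let $c_0,c_1$ be given by \eqref{c01}, with $c_0(\infty)=1$ and $c_1(\infty)=4/3$. The normalized smooth waves of least period $T$ form a single smooth curve $\phi_c$, $c_0<c<c_1$. If $T\le T_*$, then $Q'(c)>0$ on the whole curve. If $T>T_*$, then $Q'$ has exactly one zero $c_*(T)$, and $Q''(c_*)<0$.
\end{proposition}

\begin{proof}
Let first $T<\infty$. For fixed $\beta$, Lemma \ref{L2} and \eqref{crit} show that $\tau$ increases with $\alpha$ from $\pi\sqrt{\sigma_-/(3-4\sigma_-)}$ to $\infty$. This lower limit increases with $\beta$ from $0$ to $\infty$, and equals $T/4$ at a single value $\beta_T$. So the level set $\tau=T/4$ is a smooth graph $\alpha=\alpha(\beta)$ over $(0,\beta_T)$. By \eqref{flow} and \eqref{cQ}, $dc/d\beta<0$ on it, and
\begin{equation}\label{slope}
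Q'(c)=\frac{T}{9j}(\rho-B).
\end{equation}

As $\beta\to\beta_T$, the continuity of $\tau$ and its monotonicity in $\alpha$ force $\alpha(\beta)-V(\sigma_-)\to0$. Hence $\phi_c\to0$ uniformly and $c\to\frac43\sigma_-(\beta_T)=c_0$. In particular $Q\to0$.

For the other end, let $\beta\to0$ with $\alpha$ in a compact subset of $(0,1)$. Then $s_1,s_2\to0$ and $s_{3,4}\to1\mp\sqrt{1-\alpha}$. The substitution $s=s_2+(s_3-s_2)\sin^2\vartheta$ gives
\[
I_n=2\int_0^{\pi/2}\frac{s^n\,d\vartheta}{\sqrt{(s-s_1)(s_4-s)}} .
\]
The integrand stays bounded for $n\ge1$, because $s_1<0$. By dominated convergence, $\tau\to\tanh^{-1}\sqrt\alpha$ and $J\to\sqrt\alpha$ locally uniformly in $\alpha$. By Fatou's lemma, $I_0\to\infty$. Since $\partial_\alpha\tau>0$, along the level curve we get
\[
\alpha\to\tanh^2\tau,\qquad j\to\tau^{-1}\tanh\tau,\qquad c\to c_1 .
\]
Also $k\to0$ and $N-\alpha\to0$. So $d\to0$ by \eqref{k}, and $\rho-\alpha\to0$ by \eqref{Om}. With $y=T/2$, this gives
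\begin{equation}\label{lim}
\lim_{c\to c_1}(\rho-B)=-\frac{3G(y)}{y^2\cosh^2(y/2)},
\end{equation}
where
\[
G(y)=3y^2+y\sinh y-8(\cosh y-1)=\sum_{n\ge2}\frac{2n-8}{(2n)!}\,y^{2n}.
\]
The series shows that $G(y)/y^8$ increases strictly from $-\infty$ to $\infty$. So \eqref{Tstar} has exactly one positive root $T_*$, and the limit \eqref{lim} has the sign of $T_*-T$.

By Lemma \ref{L4}, $Q''<0$ at every zero of $Q'$. Since $Q>0$ and $Q(c_0+)=0$, either $Q'>0$ throughout, or $Q'$ has exactly one zero and is negative after it. We now distinguish four cases.

(1) $T<T_*$. The limit \eqref{lim} is positive, so $Q'$ has no zero.

(2) $T=T_*$. If $Q'$ had a zero, then $\rho<B$ at some point of the level curve, and hence in a neighbourhood of that point in $\D$. As $\partial_\alpha\tau>0$, the neighbourhood contains waves of period less than $T_*$. This contradicts case (1).

(3) $T_*<T<\infty$. The limit \eqref{lim} is negative, so $Q'$ has a zero.

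(4) $T=\infty$. The smooth solitary waves are the homoclinic orbits $\alpha=V(\sigma_+)$, with $c=\frac43\sigma_+\in(1,\frac43)$. They depend smoothly on $c$ in $L^2\cap L^\infty$ \cite[Section 2]{DLL}. Their momentum was studied in \cite[Section 5]{DLL}; we compute it here in the form we need. With $\varepsilon=\frac43-c$ and $\chi=c-\phi$, Eq.~\eqref{tw} becomes $4(\chi\chi')^2=(c-\chi)^2\big((\chi-\varepsilon)^2-\frac43\varepsilon\big)$. Integration gives
\[
Q=4(c-1)(R+\varepsilon\Theta),\qquad R=2\sqrt{c(c-1)},\qquad \Theta=\cosh^{-1}\frac{3c-2}{\sqrt{4-3c}} .
\]
Since $\Theta'=(2-c)/(\varepsilon R)$, we find
\begin{equation}\label{sol}
Q'(c)=7R-\tfrac43(6c-7)\Theta .
\end{equation}
This is positive for $c\le7/6$. On $(\frac76,\frac43)$ the function $\Theta$ increases to $\infty$, while $21R/(4(6c-7))$ has negative derivative and decreases from $\infty$ to $7$. So $Q'$ has exactly one zero, and $Q''<0$ there.
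\end{proof}

In case (4) we have $\Theta(c_*)>7$, so $\frac43-c_*(\infty)<\frac43(\cosh7)^{-2}<5\cdot10^{-6}$. The solitary waves with $Q'\le0$ thus occupy a very short interval of speeds.

\section{Stability and instability of the wave solutions to Eq.~\eqref{FW}}

From now on $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(\T)$. An entropy solution of \eqref{BP} is a function $u\in C([0,\infty);L^2)$, bounded on bounded time intervals, such that
\begin{equation}\label{ent}
\partial_t\Phi(u)+\partial_x\int_0^u z\Phi'(z)\,dz+\Phi'(u)\K u_x\le0
\end{equation}
in distributions for every smooth convex $\Phi$. Each $u_0\in L^2\cap L^\infty$ generates exactly one entropy solution, and $\|u(t)\|_\infty\le\exp(t)\|u_0\|_\infty$; see \cite[Theorem 2.1 and Section 3]{MX}, and \cite{HO} for periodic data. It agrees with the classical solution as long as the latter exists. By \eqref{ent}, $\Q(u)=\frac12\|u\|^2$ does not increase, and for $T<\infty$ the mean is conserved.

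\begin{theorem}\label{main}
Let $0<T\le\infty$ and $c_0(T)<c<c_1(T)$.

\textup{(a)} Suppose that $T\le T_*$, or that $T>T_*$ and $c<c_*(T)$. Then there are $\delta,C>0$ such that, for all $u_0\in L^2\cap L^\infty(\T)$ with $\|u_0-\phi_c\|\le\delta$, the entropy solution satisfies
\[
\sup_{t\ge0}\inf_z\|u(t)-\phi_c(\cdot-z)\|\le C\|u_0-\phi_c\|,\qquad
\sup_{t\ge1}\inf_z\|u(t)-\phi_c(\cdot-z)\|_\infty\le C\|u_0-\phi_c\|^{2/3}.
\]

\textup{(b)} Suppose that $T>T_*$ and $c\ge c_*(T)$. Then there are $\delta>0$ and a sequence of initial data, converging to $\phi_c$ in every $H^n(\T)$, whose entropy solutions satisfy
\[
\sup_{t\ge0}\inf_z\|u(t)-\phi_c(\cdot-z)\|>\delta .
\]
\end{theorem}

The proof follows the energy-momentum method of \cite{GSS,BSS}. That method needs modification here, because entropy solutions conserve neither energy nor momentum, and the energy is not controlled by the $L^2$ norm. Write $\phi=\phi_c$ and $\psi=\partial_c\phi_c$. Let $X$ be the mean-zero subspace of $L^2(\T)$ if $T<\infty$, and $X=L^2(\R)$ otherwise. Let $\Pi$ be the orthogonal projection onto $X$, and define
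\[
\Lambda(u)=\int_\T\big(\tfrac c2u^2-\tfrac16u^3-\tfrac12u\K u\big)dx,\qquad L=\Pi(c-\phi-\K):X\to X .
\]
The profile satisfies $\Pi(c\phi-\frac12\phi^2-\K\phi)=0$. Hence, for bounded $v\in X$,
\begin{equation}\label{exp}
\Lambda(\phi+v)-\Lambda(\phi)=\tfrac12(Lv,v)-\tfrac16\int_\T v^3dx .
\end{equation}
Differentiating the profile equation in $c$ gives $L\psi=-\phi$ and $L\partial_c^2\phi=\Pi\psi^2-2\psi$. Therefore
\begin{equation}\label{Qder}
Q'=(\phi,\psi)=-(L\psi,\psi),\qquad Q''=3\|\psi\|^2-\int_\T\psi^3dx .
\end{equation}

\begin{lemma}\label{spec}
The essential spectrum of $L$ is positive, its kernel is spanned by $\phi'$, and it has exactly one negative eigenvalue, which is simple.
\end{lemma}

\begin{proof}
For $T=\infty$ this is proved in \cite[Section 4]{DLL}. Let $T<\infty$. The first claim holds because $c-\phi=\frac43s>0$ and $\K$ is compact.

Clearly $L\phi'=0$. Conversely, if $Lv=0$, then $f=sv$ solves
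\begin{equation}\label{lin}
f''=\Big(1-\frac3{4s}\Big)f+\text{const}.
\end{equation}
With the constant free, the solutions of \eqref{lin} on $\R$ form a space of dimension three. Put $w=\frac12s^2$, regarded as a function of $(\xi,\alpha,\beta)$. By \eqref{tw}, $w_\xi,w_\alpha,w_\beta$ solve \eqref{lin} with constants $0,\frac14,0$. They are independent, since $w_\xi$ is odd and nonzero, while $w_\beta$ is even with $w_\beta(0)=s_2/F'(s_2)\ne0$. So $f=b_0w_\xi+b_1w_\alpha+b_2w_\beta$. Differentiating $w(\xi+4\tau)=w(\xi)$ in the parameters, we see that $f$ is $T$-periodic only if $b_1\partial_\alpha\tau+b_2\partial_\beta\tau=0$. Thus $v$ is a combination of $\phi'$ and $\partial_cs=\frac34(1-\psi)$. The latter has nonzero mean, so $v$ is a multiple of $\phi'$.

Since $L$ is norm-continuous in $c$ and its kernel has constant dimension, the number of negative eigenvalues does not depend on $c$. As $c\to c_0$, $L$ tends in norm to $c_0-\K$, which is nonnegative on $X$ with an isolated double eigenvalue $0$. So the number is at most one. It is at least one, because $(L\psi,\psi)=-Q'<0$ for $c$ near $c_0$.
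\end{proof}

Let $X_1=\{v\in X:(v,\phi')=0\}$ and $X_0=\{v\in X_1:(v,\phi)=0\}$, and let $L_0$ be the compression of $L$ to $X_0$. The operator $L$ is invertible on $X_1$, and $X_0$ is the $L$-orthogonal complement of $\psi$ in $X_1$. So $L_0$ has positive essential spectrum and kernel $X_0\cap\R\psi$. We define a function $y$ and a number $\mu\ge0$ according to the sign of $Q'$.

If $Q'>0$, then $\psi$ accounts for the negative direction of $L$, and $L_0$ is positive definite. Put $y=0$ and $\mu=0$.

If $Q'<0$, then $L_0$ is invertible with one negative eigenvalue $-\mu$. Let $y$ be a unit eigenfunction. Since $Ly+\mu y$ is a multiple of $\phi$ and $\K$ gains two derivatives, $y$ lies in every $H^n$.

If $Q'=0$, then $\psi$ spans the kernel of $L_0$. Moreover $L_0\ge0$, since otherwise $(Lv,v)\le0$ on a plane in $X_1$. Put $y=\psi/\|\psi\|$ and $\mu=0$.

In each case $L_0$ is coercive on the orthogonal complement of $y$. Separating the component along $\phi$, we obtain constants $C_0,C>0$ such that for all $v\in X_1$
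\begin{equation}\label{coer}
(Lv,v)\ge C_0\|\hat v\|^2-\mu(v,y)^2-C|(v,\phi)|\,\|v\|,\qquad \hat v=v-(v,y)y .
\end{equation}

We next collect three properties of entropy solutions. The first is the relative entropy estimate of Dafermos and DiPerna. The second rests on a one-sided bound of Oleinik type, known on the line from \cite{GN,MX}. Control of the $L^\infty$ norm by the $L^2$ norm plays a similar role for Eq.~\eqref{DP} in \cite{LLW}. The third shows that any loss of momentum forces a proportional decrease of $\Lambda$.

\begin{lemma}\label{entl}
Let $\|u_0\|\le\|\phi\|+1$ and $\kappa_0=\frac13\min(c-\phi)$. The following hold with $C$ depending only on the wave.

\textup{(i)} $\|u(t)-\phi(\cdot-ct)\|\le C\|u_0-\phi\|$ for $0\le t\le1$.

\textup{(ii)} For $t\ge1$ and any $z$, the function $v=u(\cdot+z,t)-\phi$ satisfies $\|v\|_\infty\le C\|v\|^{2/3}$. If $\|u_0-\phi\|_{W^{1,\infty}}\le1$, this holds for all $t\ge0$.

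\textup{(iii)} If $u\le c-2\kappa_0$ during $[t_0,t]$, then
$\Lambda(u(t))+\kappa_0\big(\Q(u(t_0))-\Q(u(t))\big)\le\Lambda(u(t_0))$.
\end{lemma}

\begin{proof}
(i) With $\bar u=\phi(x-ct)$, the weak form of \eqref{BP} gives $\frac d{dt}(u,\bar u)=\frac12((u-\bar u)^2,\bar u_x)$. Since $\|u\|$ does not increase, the claim follows from Gronwall's inequality.

(ii) If $f_x\le A$, then $|f|\ge\frac12|f(x_0)|$ on an interval of length $|f(x_0)|/(2A)$ on one side of $x_0$. Hence
\begin{equation}\label{interp}
\|f\|_\infty\le C\big(\|f\|+A^{1/3}\|f\|^{2/3}\big).
\end{equation}
So it suffices to bound $u_x$ from above. Regard $u$ as the entropy solution of Burgers' equation with the given source $S=-\K u_x$, for which $S_x=u-\K u\le2\|u\|_\infty$. If $S_x\le A_0^2$ during $[t_0,t]$, the maximum principle for the derivative of the viscous approximations gives
\[
u_x(t)\le A_0+(t-t_0)^{-1}\qquad\text{and}\qquad u_x(t)\le\max\big(A_0,\sup u_x(t_0)\big).
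\]
Let $H=\sup_{0<t\le1}t\|u(t)\|_\infty<\infty$. The first bound with $t_0=t/2$ gives $t\,u_x(t)\le2+2\sqrt H$ for $t\le1$. Then \eqref{interp} gives $H\le C(1+H^{1/6})$. Thus $H\le C$ and $u_x(1)\le C$. Only the bound on $\|u_0\|$ was used, so $u_x(t)\le C$ for all $t\ge1$. For Lipschitz data the second bound covers $0\le t\le1$.

(iii) The function $\Phi(u)=\frac12(c-\kappa_0)u^2-\frac16u^3$ has $\Phi''\ge\kappa_0$ on the range of $u$. Since $(u,\K u_x)=0$, \eqref{ent} gives $\frac d{dt}\int\Phi(u)\,dx\le\frac12(u^2,\K u_x)$. The weak form of \eqref{BP} gives $\frac d{dt}\frac12(u,\K u)=\frac12(u^2,\K u_x)$. So $\Lambda-\kappa_0\Q$ does not increase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Galilean invariance we may assume $u_0\in X$. Let $t_0=1$ in part (a). In part (b) let $t_0=0$; the data will be close to $\phi$ in $W^{1,\infty}$, so Lemma \ref{entl}(ii) applies for $t\ge t_0$ in both parts.

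Suppose that from time $t_0$ to time $t$ the solution stays within a small $L^2$ distance $\delta$ of the translates of $\phi$. Let $z(t)$ give the nearest translate, and put $v(t)=u(\cdot+z(t),t)-\phi\in X_1$. By the implicit function theorem and the weak form of \eqref{BP}, $z$ is of class $C^1$. Set
\[
\Lambda_0=\Lambda(u(t_0))-\Lambda(\phi),\qquad Q_0=\Q(u(t_0))-\Q(\phi),\qquad D=\Q(u(t_0))-\Q(u(t))\ge0,
\]
so that
\begin{equation}\label{vphi}
(v,\phi)=Q_0-D-\tfrac12\|v\|^2 .
\end{equation}
For small $\delta$, Lemma \ref{entl}(ii) gives $\|v\|_\infty\le\kappa_0$, so Lemma \ref{entl}(iii) applies. We combine it with \eqref{exp}, \eqref{coer} and \eqref{vphi}, and absorb the term $CD\|v\|$ in $\kappa_0D$. For some $C_1>0$ this gives
\begin{equation}\label{key}
C_1\big(D+\|\hat v\|^2\big)\le\Lambda_0+\tfrac\mu2(v,y)^2+C|Q_0|\,\|v\|+C\|v\|^{8/3}.
\end{equation}
By Proposition \ref{P}, part (a) is the case $Q'>0$, and part (b) consists of the cases $Q'<0$ and $Q'=0>Q''$.

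\medskip
(1) $Q'(c)>0$.

Here $\hat v=v$, so \eqref{key} gives $\|v(t)\|^2\le C(|\Lambda_0|+Q_0^2)\le C\|v(1)\|^2$. By Lemma \ref{entl}(i), $\|v(1)\|\le C\|u_0-\phi\|$. If $\|u_0-\phi\|$ is small enough, the distance to the translates of $\phi$, which is continuous in $t$, therefore never reaches $\delta$. This proves the first estimate in (a), and Lemma \ref{entl}(ii) gives the second.

\medskip
In the other two cases we fix $\delta$ small and take data depending on a small $\epsilon\in(0,\delta)$. We suppose that $\|v(t)\|\le\delta$ for all $t\ge0$ and derive a contradiction. The equation for $v$ is
\[
v_t=E_x,\qquad E=(z'-c)(\phi+v)+Lv-\tfrac12v^2 .
\]
The condition $(v,\phi')=0$ gives $(E,\phi'')=0$, whence
\begin{equation}\label{zdot}
z'-c=(Lv,\phi'')/\|\phi'\|^2+O(\|v\|^2).
\end{equation}
In particular $E$ is bounded in $L^2$. For $f\in C_c^\infty(\T)$, the quantity $(E,f')$ is the time derivative of the bounded function $-(v,f)$. The functions $f'$ are dense in $X$, also when $T=\infty$ (compare the approximation argument of \cite{Lin}). Hence
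\begin{equation}\label{avg}
\lim_{t\to\infty}\frac1t\int_0^t(E,y)\,dt'=0 .
\end{equation}

(2) $Q'(c)<0$.

Take $u_0=(1-\epsilon^2/\|\phi\|^2)^{1/2}\phi+\epsilon y$. Then $Q_0=0$, and $\Lambda_0\le-\mu\epsilon^2/4$ for small $\epsilon$. Put $A(t)=(v,y)$. Since $\|v\|^2=A^2+\|\hat v\|^2$, \eqref{key} gives
\[
\epsilon^2+D+\|v\|^2\le CA^2 .
\]
So the continuous function $A$ keeps its sign and stays away from $0$. As $Ly+\mu y$ is a multiple of $\phi$, \eqref{vphi} and \eqref{zdot} give $(E,y)=-\mu A+O(A^2)$. Since $|A|\le\delta$, this contradicts \eqref{avg}.

\medskip
(3) $Q'(c)=0$ and $Q''(c)<0$.

Instability at such points was studied for conservative equations in \cite{CP,Oh}, and we follow the idea of \cite{LOWX} of raising the momentum slightly. Take $u_0=(1+\epsilon)\phi$. Then $Q_0=(\epsilon+\frac12\epsilon^2)\|\phi\|^2$ and $\Lambda_0=O(\epsilon^2)$. Write $v=A\psi+\hat v$. Since $\mu=0$, \eqref{key} gives
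\begin{equation}\label{small}
D+\|\hat v\|^2\le C\delta^{2/3}(\epsilon+A^2).
\end{equation}
From $L\psi=-\phi$ and \eqref{zdot} we get $z'-c=A+O(\|\hat v\|+\|v\|^2)$. Using $(\phi,\psi)=0$, \eqref{vphi}, \eqref{Qder} and \eqref{small}, we obtain
\begin{align*}
(E,\psi)&=(z'-c)(v,\psi)-(v,\phi)-\tfrac12(v^2,\psi)\\
&=-Q_0+D+\tfrac12A^2\Big(3\|\psi\|^2-\int_\T\psi^3dx\Big)+O\big(\|v\|\,\|\hat v\|+\|v\|^3\big)\\
&=-Q_0+\tfrac12Q''A^2+O\big(\delta^{1/3}(\epsilon+A^2)\big).
\end{align*}
For small $\delta$ this is at most $-Q_0/2$, which again contradicts \eqref{avg}.

In cases (2) and (3) the choice of $\delta$ does not depend on $\epsilon$. Letting $\epsilon\to0$ proves (b).
\end{proof}

\section{Conclusion}

We have classified the smooth periodic and solitary waves of the Fornberg-Whitham equation by their orbital stability in $L^2$. After normalization, each wave is determined by its period $T$ and its speed $c\in(c_0(T),c_1(T))$. It is stable exactly when $Q'(c)>0$, where $Q'$ is given by \eqref{slope} or \eqref{sol}. For $T\le T_*$ this holds at every speed. For $T_*<T\le\infty$ it holds precisely for $c<c_*(T)$, and the waves with $c_*(T)\le c<c_1(T)$ are unstable. Non-smooth waves, and perturbations of a periodic wave that do not share its least period, are not treated here.

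\end{document}
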